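\documentclass[reqno,10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
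\newcommand{\bP}{\mathbf{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tL}{\widetilde{\mathbf{L}}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\pl}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}

\begin{document}

\title[The Virasoro structure without scattering theory]{The Virasoro structure of Liouville conformal field theory without scattering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baverez, Guillarmou, Kupiainen, Rhodes and Vargas obtained the Virasoro generators of Liouville conformal field theory from Markov semigroups. They deduced that the eigenstates of the Hamiltonian are entire functions of the weight and that the scattering matrix is diagonal. We give a short proof of these two theorems which does not use the scattering theory of the Hamiltonian. The primary state is continued across the spectrum by solving the eigenvalue equation and the highest weight conditions together, as one overdetermined system which has no thresholds.
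\end{abstract}

\maketitle

\section{Introduction and main results}

Liouville conformal field theory (LCFT) was constructed by probabilistic methods in \cite{DKRV}. Its structure constants were computed in \cite{KRV}, and its Hamiltonian $\bH$ was diagonalised in \cite{GKRV}. Baverez, Guillarmou, Kupiainen, Rhodes and Vargas \cite{BGKRV} then described the symmetry behind this diagonalisation. They defined Virasoro operators $\bL_n,\tL_n$, showed that these generate all the eigenstates from the primary states $\Psi_\alpha$, and concluded that the eigenstates are entire in $\alpha$ and are all reflected with the same coefficient $R(\alpha)$.

Their proof is built on the scattering theory of \cite[Section 6]{GKRV}. There the resolvent of $\bH$ is continued meromorphically to a Riemann surface ramified over the thresholds $Q\pm i\sqrt{2j}$, and Poisson operators and scattering matrices are derived from it. One shows afterwards that the off-diagonal entries vanish and that $\Psi_\alpha$ is not ramified. The later works on the subject that we know, such as \cite{BW,BGKR,BGKRX}, take these results as their starting point.

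Here we prove both main theorems of \cite{BGKRV} without that theory. The idea is the following. At $c=-\infty$, where $c$ is the zero mode of the field, the eigenvalue equation allows the behaviours $e^{\pm c\sqrt{(Q-\alpha)^2+2j}}\,h$, with $h$ of level $j\geq0$. The levels $j\geq1$ are the source of the thresholds. But a primary state is also annihilated by $\bL_1,\bL_2,\tL_1,\tL_2$, and an elementary identity (Lemma \ref{nosingular}) shows that this excludes every level $j\geq 1$. The five equations together therefore define a left invertible operator, depending polynomially on $\alpha$, in a whole strip around the line $\Re\alpha=Q$. A left inverse carries the asymptotic expansion of $\Psi_\alpha$ from real $\alpha$, where it is easy to obtain, to the strip.

\subsection{The Hilbert space and the operators}

We keep the conventions of \cite{BGKRV}. Fix $\gamma\in(0,2)$, $\mu>0$ and $Q=\frac\gamma2+\frac2\gamma$. Let $\D$ be the closed unit disk and $\T$ its boundary. Let $(x_n,y_n)_{n\geq1}$ be independent standard Gaussian variables, with law $\P_\T$ on $\Omega_\T=(\R^2)^{\N}$, and set
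\[
\phi=c+\varphi,\qquad \varphi(\theta)=\sum_{n\neq0}\varphi_ne^{in\theta},\qquad \varphi_n=\overline{\varphi_{-n}}=\frac{x_n+iy_n}{2\sqrt n}\quad(n\geq1).
\]
The Hilbert space is $\cH=L^2(\R\times\Omega_\T,\dd c\otimes\P_\T)$, with product $\cjg\cdot,\cdot\cjd$ and norm $\|\cdot\|_2$. We write $S_N$ for the projection on the Fourier modes $|n|\leq N$. Let $\cC_N$ be the space of smooth functions of $S_N\phi\in\R^{2N+1}$ which vanish for large $|c|$ and whose derivatives grow at most polynomially, and let $\cC=\bigcup_N\cC_N$.

Put $\pl_0=\pl_c$ and $\pl_{\pm n}=\sqrt n(\pl_{x_n}\mp i\pl_{y_n})$ for $n\geq1$. The Heisenberg operators are
\[
\bA_n=\tfrac i2\pl_n,\quad \tA_n=\tfrac i2\pl_{-n},\quad \bA_{-n}=\bA_n^*,\quad\tA_{-n}=\tA_n^*\quad(n\geq1),\qquad \bA_0=\tA_0=\tfrac i2(\pl_c+Q).
\]
The free Virasoro generators are
\[
\bL_n^0=-i(n+1)Q\bA_n+\sum_{m\in\Z}:\!\bA_{n-m}\bA_m\!:\qquad(n\in\Z),
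\]
where the factor with the larger index is placed on the right, and $\tL^0_n$, defined in the same way from the $\tA_m$. The free Hamiltonian is
\[
\bH^0=\bL_0^0+\tL_0^0=\tfrac12(Q^2-\pl_c^2)+\bP,\qquad \bP=2\sum_{n\geq1}(\bA_n^*\bA_n+\tA_n^*\tA_n).
\]
On $L^2(\Omega_\T)$ the operator $\bP$ is diagonalised by Hermite polynomials. Its eigenvalues $0,1,2,\dots$ are called levels and have finite multiplicity. We denote by $E_J$ the sum of the eigenspaces of level at most $J$ and by $\Pi_J$ the orthogonal projection on it.

For a bounded function $g$ on $\T$, and $\sigma_N=\sum_{n=1}^N1/n$, the functions
\[
V_g^N(\phi)=\mu\int_0^{2\pi}g(\theta)\,e^{\gamma S_N\phi(\theta)-\frac{\gamma^2}2\sigma_N}\dd\theta
\]
form a martingale in $N$. Thus $\cjg V_gF,G\cjd:=\cjg V_g^NF,G\cjd$, for $F,G\in\cC_N$, defines a form on $\cC$. This is the meaning of $\mu e^{\gamma c}\int g\,e^{\gamma\varphi}\dd\theta$ for all $\gamma\in(0,2)$. By Cauchy--Schwarz,
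\begin{equation}\label{CS}
|\cjg V_gF,G\cjd|\leq\|g\|_\infty\cjg V_1F,F\cjd^{1/2}\cjg V_1G,G\cjd^{1/2}.
\end{equation}
The Liouville operators are the forms
\begin{equation}\label{defLn}
\bL_n=\bL_n^0+\tfrac12V_{e^{in\theta}},\qquad \tL_n=\tL_n^0+\tfrac12V_{e^{-in\theta}},\qquad \bH=\bL_0+\tL_0=\bH^0+V_1 .
\end{equation}
The form $\cQ(F,G)=\cjg\bH F,G\cjd$ is closable \cite[Section 5]{GKRV}. We write $\cD(\cQ)\subset\cH$ for the domain of its closure, $\|\cdot\|_\cQ$ for its norm and $\cD'(\cQ)$ for its antidual.

\subsection{Semigroups and Virasoro generators}

Let $X=P\varphi+X_\D$, where $P\varphi$ is the harmonic extension of $\varphi$ and $X_\D$ is an independent Gaussian free field with covariance $G_\D(z,w)=\ln\frac{|1-z\bar w|}{|z-w|}$. Then $X$ has covariance $-\ln|z-w|$ in $\D$. Its Gaussian multiplicative chaos is $e^{\gamma X}\dd x=\lim_{\epsilon\to0}\epsilon^{\gamma^2/2}e^{\gamma X_\epsilon}\dd x$, where $X_\epsilon$ is the circle average. Expectation given $\varphi$ is written $\E_\varphi$.

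Consider a vector field $\bv=v(z)\pl_z$, with $v(z)=-\sum_{n\geq0}v_nz^{n+1}$ holomorphic near $\D$. It is called \emph{Markovian} if
\[
\varrho_\bv(\theta):=\Re\sum_{n\geq0}v_ne^{in\theta}>0\quad\text{for all }\theta.
\]
Its flow $f_t$ then maps $\D$ into itself, and we set
\begin{equation}\label{defPt}
P_tF(\phi)=|f_t'(0)|^{\frac{Q^2}2}\,\E_\varphi\big[F(\phi_t)e^{-Z_t}\big],
\end{equation}
where
\[
\phi_t=c+\Big(X\circ f_t+Q\ln\frac{|f_t'|}{|f_t|}\Big)\Big|_\T,\qquad Z_t=\mu e^{\gamma c}\int_{\D\setminus f_t(\D)}\frac{e^{\gamma X(x)}}{|x|^{\gamma Q}}\dd x .
\]
The first result is \cite[Theorem 1.1]{BGKRV}, where we also allow $v_0$ to be complex.

\begin{theorem}\label{thm1}
There is $K\geq1$, depending only on $\gamma$, such that if
\begin{equation}\label{large}
\omega:=\Re v_0>K\Big(|\Im v_0|+\sum_{n\geq1}n|v_n|\Big),
\end{equation}
then $P_t=e^{-t\bH_\bv}$ is a strongly continuous contraction semigroup on $\cH$, with
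\[
\bH_\bv=\sum_{n\geq0}\big(v_n\bL_n+\overline{v_n}\,\tL_n\big).
\]
For real $v_0$ the term $n=0$ is $\omega\bH$. The operators $\bH_\bv$, $\bL_n$, $\tL_n$ are bounded from $\cD(\cQ)$ to $\cD'(\cQ)$, and none of them is bounded on $\cH$.
\end{theorem}

\subsection{Primary states, descendants and reflection}

Let $\Delta_\alpha=\frac\alpha2(Q-\frac\alpha2)$. For real $\alpha<Q$ the primary state is
\begin{equation}\label{defPsi}
\Psi_\alpha=e^{(\alpha-Q)c}\,\E_\varphi\big[e^{-\mu e^{\gamma c}I_\alpha}\big],\qquad I_\alpha=\int_\D|x|^{-\gamma\alpha}e^{\gamma X(x)}\dd x .
\end{equation}
For a Young diagram $\nu=(\nu_1\geq\dots\geq\nu_k)$, possibly empty, put $|\nu|=\sum\nu_j$ and $\bL_{-\nu}=\bL_{-\nu_k}\cdots\bL_{-\nu_1}$, and similarly for the other families of generators. The free descendants are
\[
\Psi^0_{\alpha,\nu,\tnu}=\bL^0_{-\nu}\tL^0_{-\tnu}e^{(\alpha-Q)c}=e^{(\alpha-Q)c}\cQ_{\alpha,\nu,\tnu}(\varphi),
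\]
where $\cQ_{\alpha,\nu,\tnu}$ is a polynomial of level $|\nu|+|\tnu|$. The descendants which diagonalise $\bH$ in \cite[Sections 6 and 7]{GKRV} are characterised as follows. For $\alpha$ real and negative enough,
\begin{equation}\label{defdesc}
\Psi_{\alpha,\nu,\tnu}=\lim_{t\to\infty}e^{t(2\Delta_\alpha+|\nu|+|\tnu|)}e^{-t\bH}\Psi^0_{\alpha,\nu,\tnu}
\end{equation}
in a weighted $L^2$ space. They reach the line $Q+i\R$ by analytic continuation inside $\{\Re\alpha\leq Q\}$, and the thresholds by continuity. Finally, the reflection coefficient is, with $s=Q-\alpha$,
\begin{equation}\label{defR}
R(\alpha)=-\Big(\pi\mu\frac{\Gamma(\frac{\gamma^2}4)}{\Gamma(1-\frac{\gamma^2}4)}\Big)^{\frac{2s}\gamma}\,\frac{\Gamma(-\frac{\gamma s}2)\Gamma(-\frac{2s}\gamma)}{\Gamma(\frac{\gamma s}2)\Gamma(\frac{2s}\gamma)} .
\end{equation}
Its poles form the set $Q-(\frac\gamma2\N\cup\frac2\gamma\N)$, where $\N=\{1,2,\dots\}$, and $R(\alpha)R(2Q-\alpha)=1$.

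Let $c_-=\min(c,0)$. We call a family $(u_\alpha)_{\alpha\in\C}$ \emph{entire} if, for every $\beta>0$, it is holomorphic on $\{|\Re\alpha-Q|<\beta\}$ with values in $e^{-\beta c_-}\cD(\cQ)$. The second result is \cite[Theorem 1.2]{BGKRV}, with an explicit decay rate in 5).

\begin{theorem}\label{thm2}
Let $n\in\Z$ and let $\nu,\tnu$ be Young diagrams.
\begin{enumerate}
\item[1)] $\Psi_\alpha$ extends to an entire family. The family $\bL_n\Psi_\alpha$ is entire, and vanishes if $n>0$.
\item[2)] $\Psi_{\alpha,\nu,\tnu}$ extends to an entire family. The family $\bL_n\Psi_{\alpha,\nu,\tnu}$ is entire, and vanishes if $n>|\nu|$.
\item[3)] For all $\alpha\in\C$,
\[
\Psi_{\alpha,\nu,\tnu}=\bL_{-\nu}\tL_{-\tnu}\Psi_\alpha,\qquad \bL_n\Psi_{\alpha,\nu,\tnu}\in\operatorname{span}\{\Psi_{\alpha,\nu',\tnu}:|\nu'|=|\nu|-n\}.
\]
\item[4)] If $\alpha\notin Q+(\frac\gamma2\N\cup\frac2\gamma\N)$, then $\Psi_{2Q-\alpha,\nu,\tnu}=R(2Q-\alpha)\Psi_{\alpha,\nu,\tnu}$.
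\item[5)] For all $P\in\R$, on $\{c\leq0\}$,
\[
\Psi_{Q+iP,\nu,\tnu}=e^{iPc}\cQ_{Q+iP,\nu,\tnu}+R(Q+iP)e^{-iPc}\cQ_{Q-iP,\nu,\tnu}+G,
\]
with $G\in e^{\gamma c_-/4}\cD(\cQ)\subset\cD(\cQ)$.
\end{enumerate}
Items 1)--3) also hold for $\tL_n$, which acts on $\tnu$ instead of $\nu$.
\end{theorem}

Item 5) is the statement that the scattering matrix is diagonal.

\subsection{Results used and earlier ideas}

From \cite{GKRV} we take only the closability of $\cQ$ and the description of the descendants given above, both of which are needed to state the theorems. The Plancherel formula of that paper is neither used nor reproved. No result of \cite{BGKRV} is used.

We use standard properties of the free field and its chaos: the domain Markov property, the change of coordinates rule \cite[Proposition 2.1]{DS}, Kahane's convexity inequality, and the finiteness of the moments of order less than $4/\gamma^2$ \cite{RV}. We also use the following two results.

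\smallskip
\noindent\textbf{(A)} \cite[Theorem 3 and Corollary 5]{Sha}. Let $Y$ be a centred Gaussian field on a finite measure space $(\Sigma,m)$. Let $Y_N=S_NY$ be fields defined pointwise, where the bounded operators $S_N$ on $L^2(m)$ converge strongly to the identity. Assume that the covariance kernels are square integrable and converge in measure to that of $Y$, and that the total masses of $M_N=e^{\gamma Y_N-\frac{\gamma^2}2\E[Y_N^2]}m$ are uniformly integrable. Then $\int g\,\dd M_N\to\int g\,\dd M$ in $L^1(\P)$ for all $g\in L^1(m)$, where $M$ is the unique chaos of $\gamma Y$ with expectation $m$.

\smallskip
\noindent\textbf{(B)} \cite[Section 3, in particular Theorem 3.5]{KRV}; see also \cite[Lecture 2]{Var}. Let $\alpha\in(\frac2\gamma,Q)$ and $p=\frac2\gamma(Q-\alpha)\in(0,1)$. Then
\[
\P(I_\alpha>u)\sim\bar R(\alpha)u^{-p}\quad(u\to\infty),\qquad\text{where}\quad -\mu^p\,\Gamma(1-p)\bar R(\alpha)=R(\alpha).
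\]
As in \cite{BGKRV}, this is where the explicit value \eqref{defR} comes from.

\smallskip
Several ideas below are borrowed. The semigroups $P_t$ and the argument for Corollary \ref{commute} are due to \cite{BGKRV}, and the composition law \eqref{compose} is developed in \cite{BGKR}. The truncation of Fourier modes, the construction of eigenstates from a weighted resolvent, and the absence of eigenvalues come from \cite{GKRV}. The principle that Virasoro symmetry determines the reflection of the descendants goes back to \cite{ZZ,Tes}. The conclusion of Lemma \ref{nosingular} is known from determinant formulas \cite{Fre}, and the cubic expression in its proof is a variant of the Calogero--Sutherland operator of \cite{AMOS}. Proposition \ref{leftinv} follows the usual method for elliptic systems on cylinders \cite{LM}. What we believe to be new is the use of the overdetermined system to cross the spectrum.

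\subsubsection*{Organization of the paper}
Section \ref{sec:free} contains three computations for the free field. In Section \ref{sec:liouville} we prove Theorem \ref{thm1} and construct the eigenstates for $\Re\alpha<Q$. In Section \ref{sec:cross} we cross the line $\Re\alpha=Q$ and prove Theorem \ref{thm2}.

\section{The free field representation and its dynamics}\label{sec:free}

In this section we bound the generators, show that the free representation has no singular vectors in the range we need, and compute the generator of the process $\phi_t$.

\subsection{Free Virasoro generators}

The differential operators $\bL^0_n$ and $\tL_n^0$ form two commuting representations of the Virasoro algebra with central charge $1+6Q^2$ (see \cite{KR} or \cite[Section 4]{GKRV}). They lower the level by $n$, and $(\bL_n^0)^*=\bL_{-n}^0$ on $\cC$. Everything we say about $\bL_n$ also holds for $\tL_n$. Expanding the definition gives
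\begin{align}
\bL_n^0&=i(\pl_c-nQ)\bA_n+\sum_{k=1}^{n-1}\bA_k\bA_{n-k}+2\sum_{m\geq1}\bA_m^*\bA_{n+m}&&(n\geq1),\label{LnA}\\
\bL_n^0&=\frac{Q^2}4\delta_{n,0}+\frac{nQ}2\pl_n+\sum_{m\geq1}m\varphi_m\pl_{n+m}-\frac14\sum_{j\in\Z}\pl_j\pl_{n-j}&&(n\geq0),\label{Lnd}
\end{align}
and $\tL^0_n$ is the complex conjugate of \eqref{Lnd}.

\begin{lemma}\label{bound}
There is $C$ such that $|\cjg\bL_nF,G\cjd|\leq C(1+|n|)\|F\|_\cQ\|G\|_\cQ$ for all $n\in\Z$ and $F,G\in\cC$.
\end{lemma}

\begin{proof}
The potential is bounded by \eqref{CS}, and $0\leq\bL_0^0\leq\bH^0$. By taking adjoints we may assume $n\geq1$. By \eqref{LnA}, $|\cjg\bL_n^0F,G\cjd|$ is at most
\[
\|\bA_nF\|_2\|(\pl_c+nQ)G\|_2+\sum_{k=1}^{n-1}\|\bA_{n-k}F\|_2\|\bA_k^*G\|_2+2\sum_{m\geq1}\|\bA_{n+m}F\|_2\|\bA_mG\|_2 .
\]
Now use $\|\bA_k^*G\|_2^2=\|\bA_kG\|_2^2+\frac k2\|G\|_2^2$ and Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{nosingular}
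Let $h(\varphi)$ be a polynomial and $\Re\kappa<Q$. If $\bL_1^0,\bL_2^0,\tL_1^0,\tL_2^0$ annihilate $e^{\kappa c}h$, then $h$ is constant.
\end{lemma}

\begin{proof}
Since $[\bL_n^0,\bL_1^0]=(n-1)\bL_{n+1}^0$, we have $\bL_n^0(e^{\kappa c}h)=0$ for all $n\geq1$. Pair this equation with $n\bA_nh$ in $L^2(\Omega_\T)$ and sum over $n$. By \eqref{LnA}, after symmetrising the last sum,
\[
0=i\sum_{n\geq1}n(\kappa-nQ)\|\bA_nh\|^2+\sum_{k,m\geq1}(k+m)\big(\cjg\bA_k\bA_mh,\bA_{k+m}h\cjd+\cjg\bA_{k+m}h,\bA_k\bA_mh\cjd\big).
\]
The sums are finite and the second one is real. Hence $\sum_nn(nQ-\Re\kappa)\|\bA_nh\|^2=0$, so $\bA_nh=0$ for all $n\geq1$. In the same way $\tA_nh=0$ for all $n\geq1$.
\end{proof}

\subsection{The dynamics of a Markovian vector field}

Let $\bv$ be Markovian. Then $\Re(v(z)/z)<0$ on a disk slightly larger than $\D$. On that disk the maps $f_t$, $t\geq0$, are univalent, and $|f_t(z)|$ strictly decreases in $t$ for $z\neq0$. Also $f_t(0)=0$, $|f_t'(0)|=e^{-\omega t}$ and $\pl_tf_t=v\circ f_t=vf_t'$. It follows that $(\tau,\theta)\mapsto f_\tau(e^{i\theta})$ is a diffeomorphism from $[0,t)\times\T$ onto $\D\setminus f_t(\D)$, with
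\begin{equation}\label{jacobian}
\dd x=|f_\tau'(e^{i\theta})|^2\varrho_\bv(\theta)\,\dd\tau\,\dd\theta .
\end{equation}

Let $f$ be univalent near $\D$, fix $0$ and map $\D$ into its interior. Define $\phi_f$, $Z_f$ and $T_f$ as $\phi_t$, $Z_t$ and $P_t$, with $f$ in place of $f_t$. In terms of $\Phi=c+X-Q\ln|\cdot|$, the field $\phi_f$ is the boundary value of $\Phi^f=\Phi\circ f+Q\ln|f'|$, and $Z_f=\mu\int_{\D\setminus f(\D)}e^{\gamma\Phi}\dd x$. By the domain Markov property and conformal invariance, given the field outside $f(\D)$, the field $\Phi^f$ has the law of $\Phi$ with boundary value $\phi_f$. By the change of coordinates rule, $f$ sends $e^{\gamma\Phi^f}\dd x$ to $e^{\gamma\Phi}\dd x$. Since $(\Phi^f)^g=\Phi^{f\circ g}$, we get
\begin{equation}\label{compose}
T_fT_g=T_{f\circ g}
\end{equation}
on nonnegative functions. For the same reason $\phi_t$ is a homogeneous Markov process.

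\begin{lemma}\label{OU}
For each $N$, the process $S_N\phi_t$ is an Ornstein--Uhlenbeck process in $\R^{2N+1}$ with nondegenerate noise. Its generator is $\frac{\omega Q^2}2-\bH^0_\bv$, where $\bH^0_\bv=\sum_{n\geq0}(v_n\bL_n^0+\overline{v_n}\tL_n^0)$.
\end{lemma}

\begin{proof}
Let $e_j(z)$ be the harmonic extension of $e^{ij\theta}$. Given $\phi$, the harmonic extension of $\phi_t$ is Gaussian, with mean $P\phi\circ f_t+Q\ln|zf_t'/f_t|$ and covariance $G_\D(f_t(z),f_t(w))-G_\D(z,w)$. As $f_t(0)=0$, the modes $|j|\leq N$ of the mean depend only on $S_N\phi$. So $S_N\phi_t$ is a Markov process with transition laws $\mathcal N(M_tx+m_t,C_t)$, where $M_t,m_t,C_t$ are smooth in $t\geq0$. Differentiating the Chapman--Kolmogorov relation shows that these are the transition laws of the Ornstein--Uhlenbeck process with drift $\dot M_0x+\dot m_0$ and diffusion matrix $\dot C_0$.

At $t=0$ the derivative of the mean is
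\[
-2\Re\sum_{n\geq0}v_n\Big(\frac{nQ}2z^n+\sum_{m\geq1}m\varphi_mz^{n+m}\Big).
\]
The derivative of the covariance is (this is Hadamard's variational formula)
\[
\Re\sum_{n\geq0}v_n\Big(\frac{z^{n+1}\bar w}{1-z\bar w}+\frac{z^{n+1}-w^{n+1}}{z-w}+\frac{\bar zw^{n+1}}{1-\bar zw}\Big)=\Re\sum_{n\geq0}v_n\sum_{j\in\Z}e_j(z)e_{n-j}(w).
\]
Comparing with \eqref{Lnd} gives the generator. On real trigonometric polynomials $\xi$, the quadratic form of the diffusion matrix is $\frac1{2\pi}\int\varrho_\bv\xi^2\dd\theta$, which is positive definite.
\end{proof}

\section{Liouville operators and descendant states}\label{sec:liouville}

In this section we obtain Theorem \ref{thm1} from the classical Feynman--Kac formula in finite dimensional balls. We then construct the eigenstates for $\Re\alpha<Q$ with the Lax--Milgram lemma.

\subsection{The Feynman--Kac formula}

\begin{lemma}\label{chaos}
For fixed $c$ and $t$, the variables $Z_t^N:=\int_0^tV^N_{\varrho_\bv}(\phi_\tau)\dd\tau$ converge to $Z_t$ in $L^1(\P)$.
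\end{lemma}

\begin{proof}
We apply (A) to $Y(\tau,z)=X(f_\tau(z))$ on $[0,t]\times\T$, with $S_N$ acting on $z$. Let $\Gamma$ and $\Gamma_N$ be the covariances of $Y$ and $Y_N$. Where the two times differ, $\Gamma$ is smooth, so $\Gamma_N\to\Gamma$. Put $q_\tau(z,w)=\frac{f_\tau(z)-f_\tau(w)}{z-w}$, which is holomorphic and has no zero near $\D^2$. For $r\geq0$,
\[
\Gamma\big((\tau,z),(\tau+r,w)\big)=-\ln|z-f_r(w)|-\ln|q_\tau(z,f_r(w))| .
\]
The last term is smooth in all variables, so its partial Fourier sums converge uniformly. Taking $r=0$ and $w=z$, we get, uniformly,
\begin{equation}\label{variance}
\E[Y_N(\tau,z)^2]=\sigma_N-\ln|f_\tau'(z)|+o(1).
\end{equation}

We claim that $\Gamma_N\leq\Gamma+C$. Only the term $-\ln|z-f_r(w)|=\Re\sum_{n\geq1}\bar z^nf_r(w)^n/n$ has to be considered. Since $f_r(w)^n=O(w^n)$, truncating it in both variables is the same as truncating it in $w$ alone. For $r$ bounded away from $0$ it is uniformly smooth. For small $r$ write $z=f_r(z')$ with $|z'|\geq1$, so that $z-f_r(w)=z'q_r(z',w)(1-w/z')$. The logarithm of $|z'q_r(z',w)|$ is uniformly smooth in $w$, and the claim follows from
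\[
\Re\sum_{n=1}^N\frac{\zeta^n}n\leq-\ln|1-\zeta|+C\qquad(|\zeta|\leq1).
\]
For this last bound, estimate the terms with $n\leq|1-\zeta|^{-1}$ by $1/n$ and sum the others by parts.

By the claim and Kahane's inequality, the total masses of $M_N$ are bounded in $L^q(\P)$ for $1<q<4/\gamma^2$. So (A) applies. By \eqref{variance} and the identity $\gamma Q-\gamma^2/2=2$,
\[
Z_t^N=\mu e^{\gamma c}\int_{[0,t]\times\T}(1+o(1))\,|f_\tau|^{-\gamma Q}|f_\tau'|^2\varrho_\bv\,\dd M_N ,
\]
where $o(1)$ is deterministic and uniform. By \eqref{jacobian} the limit is $Z_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{bound}, the operators are bounded from $\cD(\cQ)$ to $\cD'(\cQ)$, and we can choose $K$ so that \eqref{large} implies $\|\bH_\bv-\omega\bH\|\leq\omega/2$ in this norm. The form of $\bH_\bv$ is then coercive on $\cD(\cQ)$, so it defines a strongly continuous contraction semigroup $e^{-t\bH_\bv}$ on $\cH$.

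Let $\lambda>0$, let $F\in\cC$ be bounded, and put $u=(\bH_\bv+\lambda)^{-1}F$. Take $N$ with $F\in\cC_N$ and a ball $U\subset\R^{2N+1}$. The Sobolev space $H_0^1(U)$ is a closed subspace of $\cD(\cQ)$, on which the form of $\bH_\bv$ is that of the elliptic operator $\bH_\bv^0+V^N_{\varrho_\bv}$. Let $u_U$ solve
\[
(\bH_\bv^0+V_{\varrho_\bv}^N+\lambda)u_U=F\ \text{ in }U,\qquad u_U=0\ \text{ on }\pl U.
\]
Then $\cjg(\bH_\bv+\lambda)(u-u_U),G\cjd=0$ for all $G\in H_0^1(U)$, so coercivity gives
\[
\|u-u_U\|_\cQ\leq C\inf_{G\in H^1_0(U)}\|u-G\|_\cQ
\]
with $C$ independent of $N$ and $U$ (C\'ea's lemma). As $\cC$ is dense in $\cD(\cQ)$, the right side tends to $0$ when $U\uparrow\R^{2N+1}$ and then $N\to\infty$. On the other hand $u_U$ is smooth on $\overline U$, and by Lemma \ref{OU} and It\^o's formula
\[
u_U(\phi)=\E_\varphi\int_0^{\tau_U}e^{-(\lambda+\frac{\omega Q^2}2)t-Z_t^N}F(\phi_t)\,\dd t,
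\]
where $\tau_U$ is the exit time of $S_N\phi_t$ from $U$. Pair this with $G\in\cC$ and take the same two limits. By Lemma \ref{chaos} and dominated convergence,
\[
\cjg(\bH_\bv+\lambda)^{-1}F,G\cjd=\int_0^\infty e^{-\lambda t}\cjg P_tF,G\cjd\,\dd t .
\]
The integrand is continuous, because $F(\phi_t)$ and $Z_t$ are continuous in probability. Uniqueness of Laplace transforms gives $P_tF=e^{-t\bH_\bv}F$. Since $P_t$ is a positive kernel, this extends to all $F\in\cH$ by a monotone class argument.

Finally, replace $F,G\in\cC$ by $e^{ikc}F,e^{ikc}G$ with $k\in\R$. The norms in $\cH$ do not change, and each of our forms becomes a polynomial in $k$. For $\bL_n$ with $n\neq0$, the coefficient of $k$ is $-\cjg\bA_nF,G\cjd$. For $\bL_0$ and $\bH_\bv$, the coefficient of $k^2$ is a positive multiple of $\cjg F,G\cjd$. So none of these forms is bounded on $\cH$.
\end{proof}

The choice $v(z)=-z$ satisfies \eqref{large}, so $e^{-t\bH}$ is given by \eqref{defPt} with $f_t(z)=e^{-t}z$.

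\begin{corollary}\label{commute}
For $n\in\Z$ and $k>|n|$, we have $\bL_n(\bH+k)^{-1}=(\bH+k+n)^{-1}\bL_n$ on $\cD(\cQ)$.
\end{corollary}

\begin{proof}
Let $\bv$ satisfy \eqref{large} and fix $t\geq0$. The field $\bv^t=e^tv(e^{-t}z)\pl_z$ has coefficients $e^{-nt}v_n$, so it satisfies \eqref{large} too. Its flow $g_r$ obeys $f_r(e^{-t}z)=e^{-t}g_r(z)$. By \eqref{compose}, $e^{-r\bH_\bv}e^{-t\bH}=e^{-t\bH}e^{-r\bH_{\bv^t}}$. Differentiate at $r=0$ on the operator domain of $\bH_{\bv^t}$, which is dense in $\cD(\cQ)$. This gives $\bH_\bv e^{-t\bH}=e^{-t\bH}\bH_{\bv^t}$ on $\cD(\cQ)$. Taking $v=-\omega z-az^{n+1}$ with $a=1$ and $a=i$, we obtain $\bL_ne^{-t\bH}=e^{-nt}e^{-t\bH}\bL_n$ for $n\geq0$. The case $n<0$ follows by taking adjoints. Now integrate against $e^{-kt}\dd t$.
\end{proof}

\subsection{Weighted spaces}

Fix a smooth function $\rho(c)$, equal to $c_-$ for $|c|\geq1$, with $0\leq\rho'\leq1$. For $\beta\in\R$ let
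\[
L^2_\beta=e^{\beta\rho}\cH,\qquad\cD_\beta=e^{\beta\rho}\cD(\cQ)=e^{\beta c_-}\cD(\cQ),\qquad \cD'_\beta=e^{\beta\rho}\cD'(\cQ).
\]
These spaces shrink as $\beta$ grows, $\cC$ is dense in each of them, and $\cD'_\beta$ is the antidual of $\cD_{-\beta}$. Conjugation by $e^{\beta\rho}$ only replaces $\pl_c$ by $\pl_c+\beta\rho'$, so $\bL_n$ and $\bH$ are bounded from $\cD_\beta$ to $\cD_\beta'$. From now on we write
\[
s=Q-\alpha,\qquad\text{so that}\quad2\Delta_\alpha=\tfrac12(Q^2-s^2).
\]

\begin{lemma}\label{LM}
If $\Re s>|\beta|$, the operators $\bH-2\Delta_\alpha$ and $\bH-(1-\Pi_0)-2\Delta_\alpha$ are invertible from $\cD_\beta$ to $\cD'_\beta$. For all $\beta$, the semigroup $e^{-t\bH}$ acts on $L^2_\beta$ with norm at most $e^{-t(Q^2-\beta^2)/2}$.
\end{lemma}

\begin{proof}
Let $u\in\cD(\cQ)$, $u'=\pl_cu$, $b=\beta\rho'$ and $a=\Re s$. Then
\[
2\cjg(\bH-2\Delta_\alpha)e^{\beta\rho}u,e^{-\beta\rho}u\cjd=\|u'\|_2^2-\|bu\|_2^2+2i\Im\cjg bu,u'\cjd+s^2\|u\|_2^2+2\cjg(\bP+V_1)u,u\cjd .
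\]
Multiply by $\bar s$ and use $2|\Im s|\,|\cjg bu,u'\cjd|\leq|\beta|(\|u'\|_2^2+|\Im s|^2\|u\|_2^2)$. The real part is at least
\[
(a-|\beta|)\|u'\|_2^2+a(a^2-\beta^2)\|u\|_2^2+2a\cjg(\bP+V_1)u,u\cjd,
\]
so the Lax--Milgram lemma applies. It still applies with $\bP-(1-\Pi_0)\geq0$ in place of $\bP$.

The same identity shows that $e^{-\beta\rho}\bH e^{\beta\rho}$ is a closed sectorial form with real part at least $(Q^2-\beta^2)/2$. So $\bH$ generates a semigroup on $L^2_\beta$ with the stated bound. These semigroups agree for different $\beta$, because their resolvents do.
\end{proof}

In particular, given $\beta$, the map $\bH+k:\cD_\beta\to\cD'_\beta$ is invertible for large $k$.

The potential is small at $c=-\infty$ in the following sense. Since $E_J$ has finite dimension, we have $\cjg V_1G,G\cjd\leq C_J\|e^{\gamma c/2}G\|_2^2$ for $G\in C_c^\infty(\R;E_J)$. By \eqref{CS}, for such $G$,
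\begin{equation}\label{gain}
|\cjg V_gu,G\cjd|\leq C_J\|g\|_\infty\|u\|_{\cD_\beta}\|e^{\beta\rho+\gamma c/2}G\|_2 .
\end{equation}
Fix a smooth function $\chi(c)$, equal to $1$ for $c\leq-2$ and to $0$ for $c\geq-1$. By a \emph{free state} we mean a finite sum $u^0=\sum_\kappa e^{\kappa c}h_\kappa(\varphi)$ with polynomial $h_\kappa$. If all its exponents satisfy
\begin{equation}\label{range}
\beta<\Re\kappa+\gamma/2,
\end{equation}
then
\begin{equation}\label{error}
\bL_n(\chi u^0)-\chi\bL_n^0u^0\in\cD'_\beta,\qquad\bH(\chi u^0)-\chi\bH^0u^0\in\cD'_\beta,
\end{equation}
with holomorphic dependence on the exponents. Indeed $[\bL_n^0,\chi]u^0\in\cC$, and by \eqref{gain} the functional $V_g(\chi u^0)$ is bounded on $\cD_{-\beta}$. We write $u\sim_\beta u^0$ when \eqref{range} holds and $u-\chi u^0\in\cD_\beta$.

\begin{lemma}\label{ladder}
Let $u\in\cD_\delta$ satisfy $\bH u=\lambda u$, and let $n\in\Z$.
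\begin{enumerate}
\item[1)] We have $\bL_nu\in\cD_\delta$ and $\bH\bL_nu=(\lambda-n)\bL_nu$. If $(u,\lambda)\in\cD_\delta\times\C$ depends holomorphically on a parameter, so does $\bL_nu\in\cD_\delta$.
\item[2)] If $u\sim_\beta u^0$ and $\bH^0u^0=\lambda u^0$, then $\bL_nu\sim_\beta\bL_n^0u^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $k$, Corollary \ref{commute} extends from $\cC$ to $\cD_\delta$ by density. Thus
\[
\bL_nu=(\lambda+k)(\bH+k+n)^{-1}\bL_nu,
\]
which proves 1). For 2), the function $w=\bL_nu-\chi\bL_n^0u^0$ lies in $\cD_{\beta'}$ for some $\beta'\leq\beta$. By \eqref{error}, both
\[
w=\bL_n(u-\chi u^0)+(\bL_n\chi-\chi\bL_n^0)u^0\quad\text{and}\quad(\bH-\lambda+n)w=-(\bH\chi-\chi\bH^0)\bL_n^0u^0
\]
lie in $\cD'_\beta$. Hence $(\bH+k)w\in\cD'_\beta$. For large $k$, the operator $\bH+k$ is invertible for both weights $\beta$ and $\beta'$, so $w\in\cD_\beta$.
\end{proof}

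\subsection{The eigenstates in a half-plane}

Let $\Re s>0$. Call $\beta$ \emph{admissible} if $|\beta|<\Re s$ and $\beta<\frac\gamma2-\Re s$; such $\beta$ always exist. By Lemma \ref{LM} and \eqref{error}, there is a unique $\Psi_\alpha$ with
\begin{equation}\label{halfplane}
\bH\Psi_\alpha=2\Delta_\alpha\Psi_\alpha,\qquad\Psi_\alpha\sim_\beta e^{-sc}.
\end{equation}
It does not depend on the admissible $\beta$, since the spaces are nested, and it is holomorphic in $\alpha$ with values in $\cD_{-\delta}$ for $\delta>\Re s$. By Lemma \ref{ladder} we may set
\begin{equation}\label{ourdesc}
\Psi_{\alpha,\nu,\tnu}:=\bL_{-\nu}\tL_{-\tnu}\Psi_\alpha .
\end{equation}
We now check that these are the states of the introduction. The free Virasoro relations give
\[
\bL_n^0\Psi^0_{\alpha,\nu,\tnu}=\sum_{|\nu'|=|\nu|-n}\ell_n^\alpha(\nu,\nu')\Psi^0_{\alpha,\nu',\tnu},
\]
with coefficients which are polynomials in $\alpha$. The sum is empty if $n>|\nu|$.

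\begin{proposition}\label{identify}
The states \eqref{halfplane} and \eqref{ourdesc} satisfy \eqref{defPsi} for all real $\alpha<Q$, and \eqref{defdesc} for $\alpha$ real and negative enough. Moreover, for $\Re\alpha<Q$,
\begin{equation}\label{module}
\bL_n\Psi_{\alpha,\nu,\tnu}=\sum_{|\nu'|=|\nu|-n}\ell_n^\alpha(\nu,\nu')\Psi_{\alpha,\nu',\tnu}.
\end{equation}
\end{proposition}

\begin{proof}
Let $s>0$. Apply a product of Liouville generators to $\Psi_\alpha$, and the same product of free generators to $e^{-sc}$. By Lemma \ref{ladder} we get eigenfunctions $u\sim_\beta u^0$ with a common eigenvalue $\lambda=2\Delta_\alpha+j$, where $j\in\Z$. Then $u-u^0\in L^2_\beta$, and Lemma \ref{LM} gives
\[
\|u-e^{t\lambda}e^{-t\bH}u^0\|_{L^2_\beta}=\|e^{t\lambda}e^{-t\bH}(u-u^0)\|_{L^2_\beta}\leq Ce^{-t(s^2-\beta^2-2j)/2}.
\]
This tends to $0$ if $j=0$. It also does for any given $j$ if $s$ is large and $\beta=\frac\gamma4-s$. This proves \eqref{defdesc}. By linearity of the limit it also proves \eqref{module} for large $s$, hence for $\Re s>0$ by analyticity.

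Let $B_t$ be the average of $X$ on the circle of radius $e^{-t}$. By Theorem \ref{thm1} for $v(z)=-z$, extended to nonnegative functions in weighted spaces by monotone convergence,
\[
e^{2\Delta_\alpha t}e^{-t\bH}e^{-sc}=e^{-sc}\,\E_\varphi\big[e^{-sB_t-s^2t/2}e^{-Z_t}\big].
\]
By the Cameron--Martin formula, the factor $e^{-sB_t-s^2t/2}$ shifts $X(x)$ by $s\ln|x|$ on $\{|x|\geq e^{-t}\}$. This turns $|x|^{-\gamma Q}$ into $|x|^{-\gamma\alpha}$ in $Z_t$. Letting $t\to\infty$ gives \eqref{defPsi}.
\end{proof}

\section{Reflection coefficient and analyticity of the eigenstates}\label{sec:cross}

In this section we obtain the expansion of $\Psi_\alpha$ for real $\alpha$ close to $Q$ and carry it to a strip. Put
\[
\eta=\gamma/4,\qquad\mathcal S=\{\alpha\in\C:|\Re s|<\eta\},\qquad u^0_\alpha=e^{-sc}+R(\alpha)e^{sc}.
\]
The function $R$ is holomorphic in $\mathcal S$, and there both exponents $\pm s$ satisfy \eqref{range} with $\beta=\eta$.

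\subsection{Reflection of the primary state for real weights}

\begin{lemma}\label{real}
If $0<s<\eta$, then $\Psi_\alpha\sim_\eta u^0_\alpha$.
\end{lemma}

\begin{proof}
We first treat the average $\psi(c)=\Pi_0\Psi_\alpha=e^{-sc}\E[e^{-\mu e^{\gamma c}I_\alpha}]$. By (B), as $y\downarrow0$,
\[
1-\E[e^{-yI_\alpha}]=\int_0^\infty e^{-u}\,\P(I_\alpha>u/y)\,\dd u\sim\Gamma(1-p)\bar R(\alpha)y^p .
\]
Hence $\psi=e^{-sc}+(R(\alpha)+o(1))e^{sc}$ as $c\to-\infty$. Next, test the equation $\bH\Psi_\alpha=2\Delta_\alpha\Psi_\alpha$ against functions of $c$. Since $\Psi_\alpha\in\cD_{-\eta}$, the bound \eqref{gain} gives $\psi''-s^2\psi\in e^{\eta c}L^2(\R_-)$. As $\eta>s$, variation of constants shows that $\psi$ is a combination of $e^{\pm sc}$ plus an element of $e^{\eta c}L^2(\R_-)$. By the asymptotics just found, this combination is $u_\alpha^0$.

Let $w=\Psi_\alpha-\chi u^0_\alpha$. It lies in $\cD_0$ because $\beta=0$ is admissible, and we have shown that $\Pi_0w\in L^2_\eta$. With \eqref{error} this gives $(\bH+\Pi_0-2\Delta_\alpha)w\in\cD'_\eta$. This operator is the second one of Lemma \ref{LM}, with $\sqrt{s^2+2}>\eta$ in place of $s$. It is thus invertible for both weights $0$ and $\eta$, so $w\in\cD_\eta$.
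\end{proof}

\subsection{The overdetermined system}

We need two properties of $\bH$. The first is \cite[Lemma 6.2]{GKRV}; we include a virial argument for it.

\begin{lemma}\label{twofacts}
1) The operator $\bH$ has no eigenvector in $\cD(\cQ)$. \ 2) The inclusion $\cD_\eta\subset\cH$ is compact.
\end{lemma}

\begin{proof}
1) Let $\bH u=\lambda u$ with $u\in\cD(\cQ)$; we may assume that $\lambda$ is real. Translations in $c$ form a strongly continuous group on $\cD(\cQ)$, and $u_a=u(c+a,\varphi)$ solves $(\bH^0+e^{\gamma a}V_1)u_a=\lambda u_a$. Pairing with $u$ gives $(e^{\gamma a}-1)\cjg V_1u_a,u\cjd=0$. Dividing by $e^{\gamma a}-1$ and letting $a\to0$, we find $\cjg V_1u,u\cjd=0$. So $V_1u=0$ by \eqref{CS}. Each $\Pi_Ju$ is then a solution in $L^2(\R;E_J)$ of a differential equation with constant coefficients, and hence vanishes.

2) For $u$ in the unit ball of $\cD(\cQ)$ we have $\|(1-\Pi_J)u\|_2\leq J^{-1/2}$, and $\Pi_Ju$ is bounded in $H^1(\R;E_J)$. The weight in $\cD_\eta$ controls the region $c\to-\infty$. By Rellich's theorem, it remains to show that $\|1_{c>T}u\|_2\to0$ as $T\to\infty$, uniformly on this ball.

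The spectral theorem gives $\|u-e^{-t\bH}u\|_2\leq\sqrt t$. Write $\Pi_Ju=\sum_ig_i(c)h_i(\varphi)$ in an orthonormal basis of $E_J$, so that $\|g_i\|_{L^2(\R)}\leq1$. In formula \eqref{defPt} for $e^{-t\bH}$ we have $\phi_t=c+B_t+\varphi_t$ and $Z_t=e^{\gamma c}W_t$, where $B_t,\varphi_t,W_t$ do not depend on $c$, and $W_t>0$ almost surely. Apply Jensen's inequality to $e^{-t\bH}(g_ih_i)$ and integrate in $c$. This yields
\[
\|1_{c>T}u\|_2\leq\sqrt t+J^{-1/2}+\sum_i\E\big[|h_i(\varphi_t)|^2e^{-2e^{\gamma T}W_t}\big]^{1/2}.
\]
Let $T\to\infty$, and then $t\to0$ and $J\to\infty$.
\end{proof}

\begin{proposition}\label{leftinv}
For every $\alpha\in\mathcal S$, the operator
\[
\bB_\alpha=(\bH-2\Delta_\alpha,\ \bL_1,\ \bL_2,\ \tL_1,\ \tL_2):\cD_\eta\to(\cD'_\eta)^5
\]
has a bounded left inverse.
\end{proposition}

\begin{proof}
It is enough to prove
\begin{equation}\label{apriori}
\|w\|_{\cD_\eta}\leq C\mathcal N(w),\qquad\mathcal N(w):=\|\bB_\alpha w\|_{(\cD'_\eta)^5}+\|w\|_2 .
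\end{equation}
Indeed, suppose that $\|w_k\|_{\cD_\eta}=1$ and $\bB_\alpha w_k\to0$. By Lemma \ref{twofacts} a subsequence converges in $\cH$, hence in $\cD_\eta$ by \eqref{apriori}. Its limit is an eigenvector of $\bH$ in $\cD(\cQ)$, which is impossible. So $\bB_\alpha$ is bounded below, and between Hilbert spaces this means that it is left invertible.

\emph{Reduction to finitely many levels.} Since $\bH+k$ is invertible for large $k$,
\[
\|w\|_{\cD_0}\leq C\mathcal N(w),\qquad\|w\|_{\cD_\eta}\leq C\big(\mathcal N(w)+\|w\|_{L^2_\eta}\big).
\]
Also $\|(1-\Pi_J)w\|_{L^2_\eta}\leq J^{-1/2}\|w\|_{\cD_\eta}$. Fix $J\geq2$ so large that this term can be absorbed on the left. Since $\|(1-\chi)\Pi_Jw\|_{L^2_\eta}\leq C\|w\|_2$, it remains to show that $u=\chi\Pi_Jw$ satisfies $\|e^{-\eta c}u\|_2\leq C\mathcal N(w)$.

\emph{Reduction to the free system.} Let $\bB^0_\alpha$ be $\bB_\alpha$ without the potentials. Each component of $\bB_\alpha$ has the form $B=B^0+V_g$, where $B^0$ lowers the level by some $j\in\{0,1,2\}$. As distributions in $c$ with values in $E_J$,
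\[
B^0u=\chi\Pi_{J-j}Bw-\chi\Pi_{J-j}V_gw+[B^0,\chi]\Pi_Jw .
\]
Multiplication by $\chi$ is bounded from $e^{-\eta c}H^1(\R;E_J)$ to $\cD_{-\eta}$. By duality, the first term has norm at most $C\|Bw\|_{\cD'_\eta}$ in $e^{\eta c}H^{-1}(\R;E_J)$. The other two have norm at most $C\|w\|_{\cD_0}$ in $e^{\eta c}L^2$. For the second this is \eqref{gain} with $\beta=0$. For the third, the commutator has order at most one in $c$ and compactly supported coefficients. Therefore
\begin{equation}\label{freesystem}
\|e^{-\eta c}\bB_\alpha^0u\|_{H^{-1}(\R;E_J^5)}\leq C\mathcal N(w).
\end{equation}

\emph{The free system.} It has constant coefficients in $c$. Define its symbol $b(\kappa):E_J\to E_J^5$ by $\bB^0_\alpha(e^{\kappa c}h)=e^{\kappa c}b(\kappa)h$. The first component of $b(\kappa)$ is $\frac12(s^2-\kappa^2)+\bP$. Let $\Re\kappa=\eta$ and $b(\kappa)h=0$. By Lemma \ref{nosingular}, $h$ is constant. Then $(s^2-\kappa^2)h=0$, and $h=0$ because $|\Re s|<\eta$. So $b(\kappa)$ is injective on the line $\Re\kappa=\eta$. Using compactness for bounded $\kappa$ and the first component for large $\kappa$, we get on this line
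\[
\|b(\kappa)h\|\geq C^{-1}(1+|\kappa|^2)\|h\|.
\]
Plancherel's theorem and \eqref{freesystem} now give $\|e^{-\eta c}u\|_{H^1}\leq C\mathcal N(w)$.
\end{proof}

\subsection{Analytic continuation and functional equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\alpha\in\mathcal S$ we have $\bB_\alpha^0u^0_\alpha=0$. So by \eqref{error}, $F_\alpha:=-\bB_\alpha(\chi u_\alpha^0)$ is holomorphic in $\mathcal S$ with values in $(\cD'_\eta)^5$. Consider the equation
\begin{equation}\label{system}
\bB_\alpha w_\alpha=F_\alpha,\qquad w_\alpha\in\cD_\eta .
\end{equation}
For $0<s<\eta$ it has the solution $\Psi_\alpha-\chi u_\alpha^0$, by Lemma \ref{real} and by \eqref{module} with empty diagrams.

Let $\alpha_0\in\mathcal S$ and let $\bC$ be a left inverse of $\bB_{\alpha_0}$. Near $\alpha_0$, the operator $\bC_\alpha=(\bC\bB_\alpha)^{-1}\bC$ is a holomorphic left inverse of $\bB_\alpha$. There \eqref{system} is solvable exactly at the zeros of the holomorphic function $\bB_\alpha\bC_\alpha F_\alpha-F_\alpha$, and its only solution is $\bC_\alpha F_\alpha$. Hence the accumulation points of the set where \eqref{system} is solvable form an open and closed subset of $\mathcal S$, which is not empty. So \eqref{system} has a holomorphic solution on all of $\mathcal S$, and
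\begin{equation}\label{strip}
\Psi_\alpha:=\chi u_\alpha^0+w_\alpha\ \sim_\eta\ e^{-sc}+R(\alpha)e^{sc}
\end{equation}
continues the eigenfunction \eqref{halfplane} to $\mathcal S$.

Since $R(\alpha)R(2Q-\alpha)=1$, we have $u^0_\alpha=R(\alpha)u^0_{2Q-\alpha}$. Thus $\Psi_\alpha-R(\alpha)\Psi_{2Q-\alpha}$ lies in $\cD(\cQ)$ and is annihilated by $\bH-2\Delta_\alpha$. By Lemma \ref{twofacts},
\begin{equation}\label{functional}
\Psi_\alpha=R(\alpha)\Psi_{2Q-\alpha}
\end{equation}
in $\mathcal S$. The right side is holomorphic for $\Re\alpha>Q$. So $\Psi_\alpha$ extends to an entire family of eigenfunctions, and \eqref{functional} holds away from the poles of $R$.

By Lemma \ref{ladder}, the states \eqref{ourdesc} and their images under $\bL_n$ and $\tL_n$ are entire. By Proposition \ref{identify} and the identity theorem, they extend the descendants of \cite{GKRV} and satisfy \eqref{module} for all $\alpha\in\C$. This proves 1), 2) and 3). Applying $\bL_{-\nu}\tL_{-\tnu}$ to \eqref{functional} gives 4). Applying it to \eqref{strip} gives, by Lemma \ref{ladder},
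\[
\Psi_{\alpha,\nu,\tnu}\sim_\eta\Psi^0_{\alpha,\nu,\tnu}+R(\alpha)\Psi^0_{2Q-\alpha,\nu,\tnu}\qquad(\alpha\in\mathcal S),
\]
and for $\alpha=Q+iP$ this is 5).
\end{proof}

\end{document}
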